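# A short proof that Freeze-Tag in $L_1$ has wake-up time five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon, Casteigts, Gavoille and Hanusse proved that one robot at the origin can wake up any $n$ sleeping robots in the unit $\ell_1$-disk within time 5, and that such a schedule can be computed in $O(n)$ time. We give a short, self-contained proof of both statements. The bound 5 follows from one induction with two cases, and the running time from one further recursion.

## 1. Introduction

In the Freeze-Tag Problem of Arkin, Bender, Fekete, Mitchell and Skutella [1], one robot, the *source*, is awake, and $n$ robots are asleep at given points. An awake robot moves at unit speed and can wake a sleeping robot by visiting it. The *makespan* of a schedule is the time at which the last robot is woken.

Equivalently, one seeks a *wake-up tree*. This is a tree on the robots, rooted at the source, in which the root has at most one child and every other vertex has at most two. Its makespan is the greatest length of a path from the root.

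**Theorem** (Bonichon, Casteigts, Gavoille and Hanusse [3]). *A robot at the origin can wake up any $n$ sleeping robots in the unit disk of $(\mathbb R^2,\ell_1)$ with makespan at most $5$. The wake-up tree can be constructed in $O(n)$ time.*

As observed in [3], the constant is optimal. The four points $(\pm1,0)$, $(0,\pm1)$ are at distance 1 from the origin and at distance 2 from each other. Any wake-up tree for them contains a three-edge path from the root, which has length $1+2+2$.

**Previous work.** To our knowledge, the proof in [3] is the only one in the literature. It is the source cited for this theorem in later work, including [5] and [6]. In its arXiv version, that proof distinguishes four regimes, according to the number of robots in the densest quarter of the disk. It rests on three lemmas, each with its own case analysis:

- waking at most five robots in a square;
- waking six robots in a square and bringing them back to the origin;
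- waking any number of robots in a triangle, by an induction over three starting configurations with 14 subcases.

Linear time is then derived from a result for general norms, which combines a heap strategy, a golden-ratio splitting of cones, and exhaustive search on instances of bounded size. For the Euclidean norm the optimal constant is not known; it lies between $1+2\sqrt2$ [3] and $4.31$ [5].

**What is new.** We give a new proof of the full theorem, which uses no result of [3] or of any other paper. We divide the sleeping robots into *outer* and *inner* robots. The outer robots all lie on one closed path of length 8. Each inner robot can be woken at no cost on the way to an outer one. There are then two cases.

- If at most four robots are inner, two robots run around the closed path while a third takes care of the inner robots.
- Otherwise two inner robots share a quarter of the disk. This lets us place an awake robot in each quarter by time 2, and the theorem itself, at half scale, does the rest.

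Several ingredients come from earlier work. The division into quarters and the free pick-up of robots along shortest paths are used in [3]. Sending two robots in opposite directions around a closed curve appears in [3] for four sleeping robots, and in the crown strategies of [4]. Recruiting a team in a dense region, as we do in Section 4, appears in [2, 3].

## 2. Conventions

The map $(x,y)\mapsto(x+y,\,x-y)$ is an isometry from $(\mathbb R^2,\ell_1)$ to $(\mathbb R^2,\ell_\infty)$. We therefore work throughout with the norm
$$\|(x,y)\|=\max(|x|,|y|).$$
The unit disk becomes the square $S=[-1,1]^2$, with centre $O=(0,0)$ and diameter 2. A *square of radius $r$* is a translate of $rS$. The coordinate axes cut $S$ into four closed *quarters*, each a square of radius $1/2$.

We denote a robot and its initial position by the same letter. Several robots may have the same position. When we distribute robots among closed regions, a robot on a common boundary is assigned to just one of them, arbitrarily. A robot wakes only the robots it is told to wake, and stays where it is when it has nothing to do.

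We describe schedules rather than trees. To obtain the tree, take for every robot $s$ the path $s,p_1,\dots,p_j$, where $p_1,\dots,p_j$ are the robots that $s$ wakes, in order. In the union of these paths, a vertex has at most two children: the first robot it wakes, and the next robot woken by the robot that woke it. The source has only a child of the first kind. By the triangle inequality, the makespan of this tree is at most that of the schedule. The conversion takes linear time.

## 3. Makespan five

Go through the sleeping robots in order of non-increasing norm, breaking ties arbitrarily. Declare a robot $p$ **inner** if some robot $q$ already declared outer satisfies
$$\|p\|+\|q-p\|=\|q\|. \tag{1}$$
Otherwise declare $p$ **outer**. In particular, the first robot is outer.

Thus every inner robot $p$ has an outer *partner* $q$ satisfying (1). The source can wake $p$ and then $q$ by time $\|q\|\le1$.

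For two different outer robots $p$ and $q$, with $q$ considered first, (1) fails. The triangle inequality then gives
$$\|q-p\|>\|q\|-\|p\|\ge 0. \tag{2}$$

**Lemma 1.** *There is a closed path of length $8$ through all the outer robots.*

*Proof.* The diagonals cut $S$ into four triangles. Consider the triangle $T=\{(x,y):|y|\le x\le1\}$, in which the norm of a point is its $x$-coordinate. Let $X$ consist of the outer robots in $T$ and the two corners $(1,\pm1)$. We claim that
$$\|p-q\|=|y_p-y_q|\qquad\text{for all }p,q\in X.$$

For two outer robots, (2) says that $\|p-q\|>|x_p-x_q|$, so the maximum defining the norm is attained by the $y$-coordinate. If $q=(1,\pm1)$ is a corner and $p$ is any point of $T$, then
$$|x_p-x_q|=1-x_p\le 1-|y_p|\le|y_p-y_q|.$$
This proves the claim.

Visiting $X$ in order of increasing $y$-coordinate therefore gives a path of length 2 from $(1,-1)$ to $(1,1)$. By symmetry, each of the other three triangles has such a path between its two corners of $S$. Concatenate the four paths. ∎

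**Proposition 2.** *A robot at the centre of a square of radius $r$ can wake up any $n$ sleeping robots in that square within time $5r$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$. After translating and scaling, the square is $S$ and $r=1$.

**Case 1: there are at most four inner robots.**

If there is an inner robot, the source wakes one, say $a$, and then its partner $b$. If there is none, the source just wakes any outer robot $b$. Either way this is done by time 1.

The two robots now at $b$ follow the closed path of Lemma 1 in opposite directions. Each covers half of it, so all outer robots are awake by time $1+4=5$.

Meanwhile, at most three inner robots remain asleep. If there are any, $a$ wakes one of them by time $1+2=3$, because $S$ has diameter 2. These two robots then wake the at most two others, one each, by time $3+2=5$.

**Case 2: there are at least five inner robots.**

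Some quarter contains two inner robots $a$ and $c$. By symmetry, we may assume that this quarter is $[0,1]^2$. Let $m$ be the smallest of the four coordinates of $a$ and $c$. Exchanging the names $a,c$ and the two axes if necessary, we may assume that $c=(x,m)$. Both robots lie in $[m,1]^2$, so
$$\|c-a\|\le1-m.$$

Let $b$ be a partner of $a$. Since $b$ is outer, it is a different robot from $a$ and $c$. The schedule begins as follows.

- The source wakes $a$ and then $b$. The source and $b$ then go to $O$, arriving by time $2\|b\|\le2$.
- Once awake, $a$ wakes $c$. Then $a$ and $c$ go to $(x,0)$, arriving by time $1+(1-m)+m=2$.

The point $O$ belongs to both left quarters, and $(x,0)$ belongs to both right quarters. So at time 2 each of the four quarters contains an awake robot of its own.

Each of these robots moves to the centre of its quarter, which takes time at most $1/2$. The quarter has radius $1/2$ and contains fewer than $n$ sleeping robots. By induction, they can all be woken in a further $5/2$ time units. The makespan is at most
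$$2+\tfrac12+\tfrac52=5. \qquad ∎$$

This proves the first assertion of the theorem.

## 4. Linear time

As usual, arithmetic operations and comparisons on coordinates have unit cost.

The proof of Proposition 2 is already an algorithm. Each call spends $O(n^2)$ time outside its recursive calls. There are at most $n$ calls with nonempty input, since each of them wakes a robot. The total time is therefore $O(n^3)$. We will run this algorithm only on instances of bounded size.

**Proposition 3.** *A schedule as in Proposition 2 can be computed in $O(n)$ time.*

*Proof.* Again let the square be $S$. If $n<512$, use Proposition 2, which takes constant time.

Suppose $n\ge512$. Cut $S$ into a $4\times4$ grid of *cells*. Each cell is a square of radius $1/4$ whose centre has norm at most $3/4$. Choose a *team* of exactly $\lceil n/16\rceil$ sleeping robots lying in a single cell.

Split the other sleeping robots of each cell into *groups* of 32, with at most one smaller group per cell. The number of groups is at most
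$$\frac n{32}+16\le\frac n{16},$$
so we can assign a different team member to each group. The schedule has two phases.

1. The source goes to the centre of the team's cell and wakes the team, using a recursively computed schedule. By induction on $n$, this is done by time $\frac34+\frac54=2$.
2. Each team member with an assigned group goes to the centre of that group's cell. This takes time at most $1+\frac34$, since no robot ever leaves $S$. It then wakes its group within time $\frac54$, using Proposition 2.

The makespan is at most $2+\frac74+\frac54=5$.

Forming the cells, the team and the groups takes $O(n)$ time, and each group's schedule is computed in constant time. There is one recursive call, so the running time satisfies
$$t(n)\le t(\lceil n/16\rceil)+O(n).$$
Hence $t(n)=O(n)$. ∎

Together with the conversion from schedules to trees in Section 2, this completes the proof of the theorem.
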